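\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathtools}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\newcommand{\al}{\sim_{\mathtt{alg}}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{que}{Question}

\begin{document}

\begin{frontmatter}

\title{On self-similarities of pure point diffractive Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasicrystals are recognized by their pure point diffraction, and their models usually have a self-similarity, i.e.\ a linear map $A$ with $A\Sigma\subset\Sigma$. Pisot-type restrictions on $A$ are known when $\Sigma$ is a Meyer set or is generated by a substitution. We show that neither assumption is needed. We characterize the expanding diagonalizable maps which are self-similarities of repetitive Delone sets of finite type with uniform patch frequencies and pure point diffraction. They are exactly those of products of cut-and-project sets and lattices. In particular, every scaling factor of such a set is a Pisot or a Salem number.
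\end{abstract}

\end{frontmatter}

\section{Introduction}

Since their discovery~\cite{Shechtman}, quasicrystals have been identified by a diffraction pattern made of sharp peaks. Their standard models are also self-similar, with scaling factors such as $\frac12(1+\sqrt5)$, $1+\sqrt2$ or $2+\sqrt3$. All of these are Pisot numbers. Two mathematical explanations of this fact are available; see~\cite{Aperiodic1,SolSurvey} for an overview.

The first one is geometric. Meyer~\cite{Meyer} proved that if both $\Sigma$ and $\Sigma-\Sigma$ are Delone sets (in present terminology, $\Sigma$ is a Meyer set) and $\eta\Sigma\subset\Sigma$ with $\eta>1$, then $\eta$ is a Pisot or a Salem number. For the wider class of Delone sets of finite type, Lagarias~\cite{Lagarias} showed that the conjugates of $\eta$ do not exceed $\eta$ in modulus, and here all Perron numbers occur. Mas\'akov\'a, Maz\'a\v c and Pelantov\'a~\cite{MMP} replaced scalings by non-singular diagonalizable maps and determined which of them are self-similarities of a cut-and-project set. Recent results on sets containing several similar copies of themselves are due to Bandt and Meyer~\cite{BandtMeyer}.

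The second explanation starts from diffraction, but requires a substitution rule. It goes back to Bombieri and Taylor~\cite{BT} and was developed for tilings by Solomyak~\cite{Sol97}. Lee and Solomyak~\cite{LS08,LS12} proved that a pure point diffractive primitive substitution Delone set of finite type is a Meyer set, and that the eigenvalues of its expansion form a Pisot family.

Both explanations assume a structure which pure point diffraction does not provide. Lagarias~\cite[Problem~4.10]{LagariasDiff} asked whether a repetitive pure point diffractive Delone set of finite type has to be a Meyer set, and the answer is negative~\cite{FrankSadun,KellendonkSadun}. We therefore keep only the diffraction and the usual homogeneity conditions. By a quasicrystal we mean a repetitive Delone set of finite type with uniform patch frequencies and pure point diffraction, and we ask:

\begin{que}\label{q1}
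For which expanding linear maps $A$ does there exist a quasicrystal $\Sigma$ such that $A\Sigma\subset\Sigma$?
\end{que}

We answer this question for all maps diagonalizable over $\C$ (Theorem~\ref{t:main}). The eigenvalues have to be algebraic integers, and each conjugate of modulus greater than $1$ has to be an eigenvalue of the same multiplicity. Thus the Pisot--Salem restriction holds for every quasicrystal. It also follows that the question of Lagarias has a positive answer for quasicrystals with a scaling factor other than a Salem number (Corollary~\ref{c:Meyer}).

The proofs for substitutions use that $A^kz$ is a return vector of a large patch whenever $z$ is a return vector of a tile. The inclusion $A\Sigma\subset\Sigma$ gives no such information, since it does not say how the gaps of $A\Sigma$ are filled. We count instead. The vector joining the points of $\Sigma$ nearest to $x$ and to $x+\tau$ has two digit expansions, one in positive and one in negative powers of $A$. Using both, we derive from pure point diffraction that this vector takes few values for most $x$ (Section~\ref{sec:few}). A missing conjugate outside the unit disc would force it to take many values (Section~\ref{sec:conj}).

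\section{Preliminaries}

We write $\gamma\al\lambda$ if the algebraic numbers $\gamma,\lambda$ have the same minimal polynomial. The ring of integers of $\Q(\lambda)$ is denoted by $\O_\lambda$. When a conjugate $\gamma$ has been chosen, $a\mapsto a'$ stands for the field isomorphism $\Q(\lambda)\to\Q(\gamma)$ with $\lambda'=\gamma$. If $\lambda$ has degree $N$, each $a\in\O_\lambda$ has $N$ such images, and the following holds.
\begin{itemize}
\item[(A1)] If $a\neq0$, the product of its images has modulus at least $1$.
\item[(A2)] For $B\geq1$, there are $O(B^N)$ elements of $\O_\lambda$ all of whose images have modulus at most $B$.
\end{itemize}
A real algebraic integer $\eta>1$ is a Pisot or a Salem number if its other conjugates lie in the closed unit disc. It is a Pisot number if they lie in the open disc.

Let $A\in\R^{n\times n}$ be diagonalizable over $\C$, with spectrum $\sigma(A)$ and spectral radius $\varrho(A)$. It is expanding if all its eigenvalues have modulus greater than $1$. The multiplicity $m_A(\gamma)\geq0$ of $\gamma\in\C$ as an eigenvalue is the complex dimension of
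$$
L_\gamma=\{\ell:\R^n\to\C \ :\ \ell \text{ is $\R$-linear},\ \ell\circ A=\gamma\ell\}.
$$
Let $W_\rho\subset\R^n$ be the invariant subspace belonging to the eigenvalues of modulus at most $\rho$. It is the common kernel of the spaces $L_\gamma$ with $|\gamma|>\rho$, and $|A^kw|=O(\rho^k)$ for $w\in W_\rho$.

The ball of radius $R$ about the origin is $B_R$, and $\|\cdot\|_\Z$ is the distance to the nearest integer. We need two classical facts about vectors $\zeta_1,\dots,\zeta_s\in\R^n$ and $\delta>0$. By Bohr's theorem, the set of $t\in\R^n$ with $\|\zeta_j\cdot t\|_\Z\leq\delta$ for all $j$ is relatively dense. By Kronecker's theorem, if real numbers $\alpha_1,\dots,\alpha_s$ satisfy every integer linear relation satisfied by $\zeta_1,\dots,\zeta_s$, then some $t\in\R^n$ has $\|\zeta_j\cdot t-\alpha_j\|_\Z\leq\delta$ for all $j$.

\section{Quasicrystals and their hulls}\label{sec:hull}

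A set $\Sigma\subset\R^n$ is Delone if it is uniformly discrete and relatively dense. It is of finite type if $\Sigma-\Sigma$ has finite intersection with every ball. It is repetitive if every patch $\Sigma\cap(y+B_R)$ recurs at a relatively dense set of positions. It has uniform patch frequencies if the number of occurrences of each patch per unit volume of $y+B_R$ converges as $R\to\infty$, uniformly in $y$. In that case the autocorrelation of $\sum_{x\in\Sigma}\delta_x$ exists, and $\Sigma$ is pure point diffractive if its Fourier transform is a pure point measure.

\begin{definition}\label{de:qc}
A quasicrystal is a repetitive Delone set of finite type which has uniform patch frequencies and is pure point diffractive. Periodic sets are not excluded.
\end{definition}

Fix a quasicrystal $\Sigma\subset\R^n$. Its hull $X$ is the compact closure of $\{\Sigma-x:x\in\R^n\}$ in the topology in which two sets are close if they agree on a large ball after a small translation. We use the following known results.
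\begin{itemize}
\item[(F1)] The group $\Gamma=\mathrm{span}_\Z\Sigma$ is finitely generated, and every additive map $\varphi:\Gamma\to\C$ is Lipschitz on $\Sigma$, see~\cite{Lagarias}.
\item[(F2)] The hull $X$ carries a unique translation invariant probability measure $\nu$, and $L^2(X,\nu)$ has an orthonormal basis of eigenfunctions of the translation action, see~\cite[Theorems~2.7 and~3.2]{LMS}.
\end{itemize}
Unique ergodicity has the following standard consequence, obtained by enclosing $F$ between continuous functions.
\begin{itemize}
\item[(F3)] Let $F$ be a bounded Borel function on $X$ which is continuous at $\nu$-almost every point, and let $T$ be a non-singular matrix. Then the averages of $x\mapsto F(\Sigma-x)$ over $y+TB_R$ tend to $\int F\,d\nu$, uniformly in $y$.
\end{itemize}

Some sets below need not have a density in the usual sense. We therefore fix a free ultrafilter on $\N$, and for a Borel set $E\subset\R^n$ we let $\dens(E)$ be the limit of $\vol(E\cap B_R)/\vol(B_R)$ along it. This is a finitely additive, translation invariant probability. In particular, if $k$ translates of $E$ cover $\R^n$, then $\dens(TE)\geq1/k$ for every non-singular $T$.

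For $\omega\in X$ let $p_\omega(x)$ be the point of $\omega$ nearest to $x$, with ties broken lexicographically. Then $p_{\omega-t}(x-t)=p_\omega(x)-t$. For fixed $\omega$, ties occur on a null set of points $x$. By Fubini's theorem and invariance, for fixed $x$ they occur on a $\nu$-null set of $\omega$. In the absence of ties, $\omega\mapsto p_\omega(x)$ is continuous and $\omega\mapsto p_\omega(y)-p_\omega(x)$ is locally constant. We write
$$
p(x)=p_\Sigma(x),\qquad r(x)=x-p(x).
$$
The remainder $r$ is bounded. The next lemma is the only place where diffraction enters. It is a form of the equivalence between pure point diffraction and mean almost periodicity, cf.~\cite{Gouere}.

\begin{lem}\label{l:ap}
Let $\delta,\varepsilon>0$ and put $E_t=\{x:|r(x+t)-r(x)|>\delta\}$. There exist a finite set $\Xi\subset\R^n$ and $\delta_1>0$ with the following property. If $\|\xi\cdot t\|_\Z\leq\delta_1$ for all $\xi\in\Xi$, then $\dens(TE_t)\leq\varepsilon$ for every non-singular $T$.
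\end{lem}

\begin{proof}
We have $r(x)=F(\Sigma-x)$ with $F(\omega)=-p_\omega(0)$. Expanding the coordinates of $F$ in eigenfunctions gives
$$
\int|F(\omega-t)-F(\omega)|^2\,d\nu(\omega)=\sum_\xi a_\xi\,|e^{2\pi \mathrm{i}\,\xi\cdot t}-1|^2,\qquad a_\xi\geq0,\quad \sum_\xi a_\xi<\infty.
$$
For a large enough finite set $\Xi$ and small enough $\delta_1$, the assumption on $t$ makes this at most $\varepsilon\delta^2$. The claim follows from (F3) and Chebyshev's inequality.
\end{proof}

For an additive map $\varphi:\Gamma\to\C$ put $h_\varphi=\varphi\circ p$. By (F1),
\begin{equation}\label{eq:lip}
|h_\varphi(x)-h_\varphi(y)|\leq C(1+|x-y|)\qquad\text{for all }x,y\in\R^n.
\end{equation}
On large scales $h_\varphi$ is close to a linear map; cf.~\cite{LagariasPleasants} for linearly repetitive sets.

\begin{lem}\label{l:slope}
There is a unique $\R$-linear map $\ell_\varphi:\R^n\to\C$ such that
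$h_\varphi(x+z)-h_\varphi(x)=\ell_\varphi(z)+o(|z|)$ as $|z|\to\infty$, uniformly in $x$.
\end{lem}

\begin{proof}
Let $g=h_\varphi*\chi$, where $\chi$ is smooth, compactly supported and of integral $1$. Then $\nabla g(x)=F(\Sigma-x)$ with
$$
F(\omega)=\int\varphi\big(p_\omega(-y)-p_\omega(0)\big)\,\nabla\chi(y)\,dy.
$$
This function is bounded, and it is almost everywhere continuous by dominated convergence. Put $\ell_\varphi(z)=z\cdot\int F\,d\nu$, and let $g_R(x)$ be the average of $g$ over $x+B_R$. Given $\varepsilon>0$, by (F3) there is $R$ such that $\nabla g_R$ is everywhere within $\varepsilon$ of $\int F\,d\nu$. By~\eqref{eq:lip}, the difference $g_R-h_\varphi$ is bounded. Hence $|h_\varphi(x+z)-h_\varphi(x)-\ell_\varphi(z)|\leq\varepsilon|z|+C_\varepsilon$. Uniqueness is clear.
\end{proof}

\section{Self-similarities and additive maps}\label{sec:additive}

From now on $A$ is expanding, diagonalizable over $\C$, and $A\Sigma\subset\Sigma$. Then $A$ acts on the finitely generated group $\Gamma$, which spans $\R^n$. So $A$ is annihilated by a monic integer polynomial, and its eigenvalues are algebraic integers. Let $q$ be the product of their distinct minimal polynomials. It is a monic integer polynomial with simple non-zero roots, and $q(A)=O$.

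For a subgroup $G\subset\Gamma$ with $AG\subset G$ and a root $\mu$ of $q$ put
$$
\Phi_\mu(G)=\{\varphi:G\to\C\ :\ \varphi\text{ is additive},\ \varphi\circ A=\mu\varphi\},\qquad \Phi_\mu=\Phi_\mu(\Gamma).
$$

\begin{lem}\label{l:Phi}
\begin{itemize}
\item[(i)] The space of additive maps $G\to\C$ is the direct sum of the spaces $\Phi_\mu(G)$, and restriction maps $\Phi_\mu$ onto $\Phi_\mu(G)$.
\item[(ii)] The space $\Phi_\mu(G)$ has a basis of maps $\varphi$ with values in $\O_\mu$. If $\gamma\al\mu$, the maps $\varphi'(z)=\varphi(z)'$ form a basis of $\Phi_\gamma(G)$.
\end{itemize}
\end{lem}

\begin{proof}
The operator $\varphi\mapsto\varphi\circ A$ is annihilated by $q$, so it is diagonalizable. Any $\varphi\in\Phi_\mu(G)$ extends to an additive map on $\Gamma$, and the component of this extension in $\Phi_\mu$ still restricts to $\varphi$. In a basis of $G$, the space $\Phi_\mu(G)$ is an eigenspace of an integer matrix. This gives (ii).
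\end{proof}

We define the digit of a point $x\in\R^n$ by
\begin{equation}\label{eq:digit}
d(x)=p(Ax)-Ap(x)=Ar(x)-r(Ax).
\end{equation}
Both $p(Ax)$ and $Ap(x)$ lie in $\Sigma$, and $r$ is bounded. Hence $d$ takes values in a finite set $\mathcal D\subset\Sigma-\Sigma$. It vanishes on $\Sigma$. For $\varphi\in\Phi_\mu$ we have $h_\varphi(Ax)=\mu h_\varphi(x)+\varphi(d(x))$. It follows that $\ell_\varphi\in L_\mu$ and that
\begin{equation}\label{eq:coarse}
h_\varphi(x)=\mu^Jh_\varphi(A^{-J}x)+\sum_{i=1}^{J}\mu^{i-1}\varphi\big(d(A^{-i}x)\big)\qquad\text{for all }J\geq0.
\end{equation}
Taking $J=O(\log(2+|x|))$ with $|A^{-J}x|\leq1$, we obtain the following bounds.

\begin{lem}\label{l:small}
Let $\varphi\in\Phi_\mu$. If $|\mu|<1$, then $h_\varphi$ is bounded. If $|\mu|=1$, then $h_\varphi(x)=O(\log(2+|x|))$.
\end{lem}

For $\varphi\in\Phi_\mu$ with $|\mu|>1$ we put
\begin{equation}\label{eq:fine}
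H_\varphi(x)=\lim_{k\to\infty}\mu^{-k}h_\varphi(A^kx)=h_\varphi(x)+\sum_{i\geq0}\mu^{-i-1}\varphi\big(d(A^ix)\big).
\end{equation}
Such rescaled address maps were used for self-affine tilings by Thurston~\cite{Thurston} and by Kenyon and Solomyak~\cite{KS}. Directly from~\eqref{eq:fine},
\begin{equation}\label{eq:H}
H_\varphi(Ax)=\mu H_\varphi(x),\qquad H_\varphi-h_\varphi\text{ is bounded},\qquad H_\varphi=\varphi\text{ on }\Sigma.
\end{equation}

\begin{definition}
Let $|\mu|>1$. We say that $\varphi\in\Phi_\mu$ is flat along a subspace $W\subset\R^n$ if $H_\varphi(x+w)-H_\varphi(x)=\ell_\varphi(w)$ for all $x\in\R^n$ and $w\in W$.
\end{definition}

The maps flat along $W$ form a linear subspace of $\Phi_\mu$.

\begin{lem}\label{l:flat}
If $|\mu|>1$, then every $\varphi\in\Phi_\mu$ is flat along $W_{|\mu|}$.
\end{lem}

\begin{proof}
Let $0\neq w\in W_{|\mu|}$. By~\eqref{eq:H}, for every $k$
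$$
H_\varphi(x+w)-H_\varphi(x)-\ell_\varphi(w)=\mu^{-k}\big(H_\varphi(A^kx+A^kw)-H_\varphi(A^kx)-\ell_\varphi(A^kw)\big).
$$
By Lemma~\ref{l:slope}, the right hand side is $|\mu|^{-k}o(|A^kw|)$, which tends to $0$.
\end{proof}

\begin{example}
Let $\lambda=\frac12(1+\sqrt{13})$, whose conjugate $\gamma=\frac12(1-\sqrt{13})$ has modulus greater than $1$. Suppose that $\Sigma\subset\Z[\lambda]$ were a quasicrystal with $\lambda\Sigma\subset\Sigma$. The map $\varphi(z)=z$ is flat along $\R$. Its conjugate $\varphi'(z)=z'$ is not, because $\ell_{\varphi'}\in L_\gamma=\{0\}$ while $\varphi'$ is injective. So $\lambda$ is excluded once we know that flatness is preserved by conjugation. This is the subject of the next two sections.
\end{example}

\section{Concentration of increments}\label{sec:few}

Let a finite set $\Xi\subset\R^n$ and $\delta_1>0$ be given. We say that $t\in\R^n$ is good at level $i\in\Z$ if $\|\xi\cdot A^it\|_\Z\leq\delta_1$ for all $\xi\in\Xi$. The following lemma imitates the local product structure of toral automorphisms.

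\begin{lem}\label{l:split}
There is $R_1>0$ such that for all $J,L\in\N$, every $t\in\R^n$ can be written as $t=t_0+t_1+t_2$, where $|t_0|\leq R_1$, the vector $t_1$ is good at levels $-J,\dots,0$, and $t_2$ is good at levels $0,\dots,L$.
\end{lem}

\begin{proof}
Write $\xi_i=(A^\top)^i\xi$, so that $\xi\cdot A^it=\xi_i\cdot t$. Since $q(A^\top)=O$, the vectors $\xi_i$ with $\xi\in\Xi$ and $i\geq0$ generate a finitely generated group $\mathcal L$. Let $\zeta_1,\dots,\zeta_s$ be its basis. As $q(0)\neq0$, the rational span $\mathcal L_\Q$ contains $\xi_i$ for all $i\in\Z$.

Let $V$ be the $s$-dimensional real space of $\Q$-linear maps $\theta:\mathcal L_\Q\to\R$. The operator $U\theta=\theta\circ A^\top$ is annihilated by $q$, so it is non-singular and diagonalizable over $\C$. Let $V=V_1\oplus V_2$, where $V_1$ belongs to its eigenvalues of modulus greater than $1$ and $V_2$ to the others. The powers $U^i$ are uniformly bounded on $V_1$ for $i\leq0$, and on $V_2$ for $i\geq0$. Hence there is $\delta_2>0$ such that every $\theta$ with $\max_j|\theta(\zeta_j)|\leq\delta_2$ splits as $\theta_1+\theta_2$, where for all $\xi\in\Xi$
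$$
|\theta_1(\xi_i)|\leq\delta_1/2\ \text{ for } i\leq0,\qquad |\theta_2(\xi_i)|\leq\delta_1/2\ \text{ for } i\geq0.
$$

By Bohr's theorem there is $R_1$ such that any $t$ equals $t_0+\tilde t$ with $|t_0|\leq R_1$ and $\|\zeta_j\cdot\tilde t\|_\Z\leq\delta_2$ for all $j$. Take $\theta\in V$ with $|\theta(\zeta_j)|\leq\delta_2$ and $\theta(\zeta_j)\equiv\zeta_j\cdot\tilde t\pmod 1$, and split it as above. By Kronecker's theorem there is $t_1$ with
$$
\|\xi_i\cdot t_1-\theta_1(\xi_i)\|_\Z\leq\delta_1/2\qquad\text{for }\xi\in\Xi,\ -J\leq i\leq L.
$$
It is good at levels $-J,\dots,0$. Put $t_2=\tilde t-t_1$. For $0\leq i\leq L$ we have $\xi_i\in\mathcal L$, so $\xi_i\cdot\tilde t\equiv\theta(\xi_i)\pmod 1$. Therefore $\|\xi_i\cdot t_2-\theta_2(\xi_i)\|_\Z\leq\delta_1/2$, and $t_2$ is good at level $i$.
\end{proof}

\begin{prop}\label{p:few}
Let $|\lambda|>1$, and let $\varphi\in\Phi_\lambda$ have values in $\O_\lambda$ and be flat along $W$. For $\tau\in W$ put
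$$
D_\tau(x)=h_\varphi(x+\tau)-h_\varphi(x)\in\O_\lambda.
$$
Let $\alpha,R>0$. If $J$ is large enough, then for every $\tau\in W$ with $|A^{-J}\tau|\leq R$ there is a set $S\subset\O_\lambda$ such that
$$
\#S\leq e^{\alpha J}\qquad\text{and}\qquad\dens\{x:D_\tau(x)\in S\}\geq1-\alpha.
$$
\end{prop}

\begin{proof}
For $i\in\Z$ put $c_i(x)=\varphi\big(d(A^i(x+\tau))-d(A^ix)\big)$. These numbers lie in the finite set $\mathcal C=\varphi(\mathcal D-\mathcal D)$. We have two expansions of the same quantity,
\begin{align}
D_\tau(x)&=\lambda^Jb(x)+\sum_{i=1}^J\lambda^{i-1}c_{-i}(x),\label{eq:D1}\\
D_\tau(x)&=\ell_\varphi(\tau)-\sum_{i\geq0}\lambda^{-i-1}c_i(x).\label{eq:D2}
\end{align}
The first one follows from~\eqref{eq:coarse}. Here $b(x)=h_\varphi(A^{-J}x+A^{-J}\tau)-h_\varphi(A^{-J}x)$ lies in a finite set $\mathcal B$, which depends on $R$ but not on $J$ or $\tau$. The second one follows from~\eqref{eq:fine} and flatness.

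Let $N$ be the degree of $\lambda$. Fix $a\in\N$ with $|\lambda|^a>\|A\|^N$, where $\|A\|$ is the operator norm. Given $\varepsilon>0$, call a sequence of length $L$ in $\mathcal C-\mathcal C$ sparse if at most $\sqrt\varepsilon L$ of its terms are non-zero. By the usual estimate of binomial sums, there are at most $e^{\kappa L}$ sparse sequences, where $\kappa=\kappa(\varepsilon)\to0$ as $\varepsilon\to0$. Fix $\varepsilon$ such that
\begin{equation}\label{eq:eps}
8\sqrt\varepsilon\leq\alpha\qquad\text{and}\qquad(1+a)\kappa<\alpha.
\end{equation}
Choose $\delta>0$ such that distinct elements of $\mathcal D$ are more than $(1+\|A\|)\delta$ apart. Take $\Xi,\delta_1$ from Lemma~\ref{l:ap} and $R_1$ from Lemma~\ref{l:split}. None of these choices depends on $J$ or $\tau$.

Suppose that $t$ is good at levels $i$ and $i+1$. By~\eqref{eq:digit} and the choice of $\delta$, we have $d(A^i(x+t))=d(A^ix)$ unless
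$$
x\in A^{-i}E_{A^it}\cup A^{-i-1}E_{A^{i+1}t}.
$$
This set has density at most $2\varepsilon$. Applying this to $x$ and to $x+\tau$, we get $\dens\{x:c_i(x+t)\neq c_i(x)\}\leq4\varepsilon$. Markov's inequality now gives the following statement.

\medskip
$(*)$ {\it If $t$ is good at levels $j,\dots,j+L$, then $\big(c_i(x+t)-c_i(x)\big)_{j\leq i<j+L}$ is sparse for all $x$ outside a set of density at most $4\sqrt\varepsilon$.}
\medskip

We examine $D_\tau(x+t)-D_\tau(x)$ for the three kinds of vectors in Lemma~\ref{l:split}.

\smallskip
(a) Let $|t|\leq R_1$. The difference equals
$$
\varphi\big(p(x+\tau+t)-p(x+\tau)\big)-\varphi\big(p(x+t)-p(x)\big).
$$
It lies in a finite set $S_0$ independent of $J$, $\tau$ and $t$.

\smallskip
(b) Let $t$ be good at levels $-J,\dots,0$. By~\eqref{eq:D1} and $(*)$, outside a set of density at most $4\sqrt\varepsilon$ the difference lies in a set $S_1$ independent of $t$, with $\#S_1\leq(\#\mathcal B)^2e^{\kappa J}$.

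\smallskip
(c) Let $t$ be good at levels $0,\dots,L$, where $L=aJ$. We have $|\tau|\leq R\|A\|^J$. By~\eqref{eq:lip} applied to the conjugates of $\varphi$, all $N$ images of the difference have modulus at most $C_1\|A\|^J$. By~\eqref{eq:D2} and $(*)$, outside a set of density at most $4\sqrt\varepsilon$ the difference lies within $C_2|\lambda|^{-L}$ of $-\sum_{i=0}^{L-1}\lambda^{-i-1}s_i$ for some sparse sequence $(s_i)$. The constants $C_1,C_2$ do not depend on $J$, $\tau$ or $t$. Let $S_2$ be the set of all elements of $\O_\lambda$ with these two properties. If two of them correspond to the same sparse sequence, the product of the images of their difference has modulus at most
$$
2C_2|\lambda|^{-aJ}\big(2C_1\|A\|^J\big)^{N-1}.
$$
For large $J$ this is less than $1$, so the two elements are equal by (A1). Hence $\#S_2\leq e^{\kappa aJ}$.

\smallskip
Put $\tilde S=S_0+S_1+S_2$. By~\eqref{eq:eps}, $\#\tilde S\leq e^{\alpha J}$ for large $J$. Lemma~\ref{l:split} and translation invariance of the density give
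\begin{equation}\label{eq:allt}
\dens\{x:D_\tau(x+t)-D_\tau(x)\in\tilde S\}\geq1-\alpha\qquad\text{for every }t\in\R^n.
\end{equation}

It remains to average over $t$. We have $D_\tau(x)=F(\Sigma-x)$, where the function $F(\omega)=\varphi(p_\omega(\tau)-p_\omega(0))$ takes finitely many values and is locally constant at almost every point. Put $X_s=F^{-1}(s)$. By (F3), inequality~\eqref{eq:allt} says that
$$
\sum_{u-s\in\tilde S}\nu\{\omega\in X_s:\omega-t\in X_{u}\}\geq1-\alpha.
$$
Average this over $t$ in growing balls. Since $\nu$ is ergodic, the mean ergodic theorem gives $\sum_{u-s\in\tilde S}\nu(X_s)\nu(X_{u})\geq1-\alpha$. So there is $s$ with $\nu\{F\in s+\tilde S\}\geq1-\alpha$. By (F3), the set $S=s+\tilde S$ has the required properties.
\end{proof}

\section{Conjugates of flat maps}\label{sec:conj}

The following theorem is the main step towards Question~\ref{q1}.

\begin{thm}\label{t:conj}
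Let $W$ be an $A$-invariant subspace and let $|\lambda|>1$. Suppose that $\varphi\in\Phi_\lambda$ has values in $\O_\lambda$ and is flat along $W$. If $\gamma\al\lambda$ and $|\gamma|>1$, then $\varphi'\in\Phi_\gamma$ is flat along $W$.
\end{thm}

\begin{proof}
Write $H=H_{\varphi'}$ and $h=h_{\varphi'}$. By~\eqref{eq:lip} and~\eqref{eq:H} there is $C_0$ such that $|H-h|\leq C_0$ and $|H(x)-H(y)|\leq C_0(1+|x-y|)$. Consider the second difference
$$
\Delta(y;u,v)=H(y+u+v)-H(y+u)-H(y+v)+H(y).
$$
It satisfies $\Delta(Ay;Au,Av)=\gamma\Delta(y;u,v)$ and
\begin{equation}\label{eq:cocycle}
\Delta(y;w+u,v)-\Delta(y;w,v)=\Delta(y+w;u,v).
\end{equation}
Suppose that $\varphi'$ is not flat along $W$. We construct a vector $\tau$ contradicting Proposition~\ref{p:few}.

\medskip
{\it Step 1: $\Delta$ is large on a set of positive density.}
If $H(x+u)-H(x)$ does not depend on $x$, then it equals $\ell_{\varphi'}(u)$, by Lemma~\ref{l:slope} applied to the multiples of $u$. Hence $\Delta(y_0;u,v)\neq0$ for some $u\in W$ and $y_0,v\in\R^n$. Applying a power of $A$ to all three vectors, we may assume that $|\Delta(y_0;u,v)|\geq16C_0+2$.

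Replacing $H$ by $h$ changes $\Delta$ by at most $4C_0$, and the resulting expression depends only on a patch of fixed radius around $y$. Moving $y$ by at most $1$ changes $\Delta$ by at most $8C_0$. By repetitivity, the set
$$
\mathcal A=\{y:|\Delta(y;u,v)|\geq2\}
$$
contains the unit balls around a relatively dense set of points. Finitely many translates of $\mathcal A$ therefore cover $\R^n$, and there is $\beta>0$ with $\dens(T\mathcal A)\geq\beta$ for all non-singular $T$.

\medskip
{\it Step 2: active indices.}
We have $|\Delta(y;w,v)|\leq C_3:=2C_0(1+|v|)$ for all $y,w$. Fix $k\in\N$ such that
\begin{equation}\label{eq:k}
|\gamma|^k-1>2C_3+4C_0.
\end{equation}
Let $m\in\N$. For $\epsilon,b\in\{0,1\}^m$ and $x\in\R^n$ put
$$
\tau=\sum_{i=1}^m\epsilon_iA^{ik}u\in W,\qquad x_i=x+\sum_{j=i+1}^mb_jA^{jk}v\quad(0\leq i\leq m).
$$
Call an index $i\in\{1,\dots,m\}$ active if
$$
|\Delta(A^{-ik}x_i;A^{-ik}\tau,v)|\geq1.
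$$
This condition depends on $\epsilon$, $x$ and $b_{i+1},\dots,b_m$ only. Let $Z$ be the number of active indices.

Fix $i$, $b$ and all $\epsilon_j$ with $j\neq i$. For the two values of $\epsilon_i$, the vector $A^{-ik}\tau$ equals $w$ and $w+u$ for some $w$. By~\eqref{eq:cocycle}, the index $i$ is active for at least one of these values whenever $A^{-ik}x_i+w\in\mathcal A$. The set of such $x$ is a translate of $A^{ik}\mathcal A$, so its density is at least $\beta$.

Let $P$ be the product of $\dens$ in $x$ and the uniform distribution in $b$. We have shown that the $P$-mean of $Z$, averaged over $\epsilon$, is at least $\beta m/2$. Fix $\epsilon$, and thus $\tau$, for which the $P$-mean of $Z$ is at least $\beta m/2$. Since $Z\leq m$,
\begin{equation}\label{eq:many}
P(Z\geq\beta m/4)\geq\beta/4.
\end{equation}

\medskip
{\it Step 3: active indices separate the values of $D_\tau$.}
Put $F(y)=H(y+\tau)-H(y)$. Then $|F(y)-D_\tau(y)'|\leq2C_0$ and
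$$
F(x_{j-1})-F(x_j)=b_j\,\gamma^{jk}\Delta(A^{-jk}x_j;A^{-jk}\tau,v).
$$
Fix $x$. Suppose that $b$ and $\tilde b$ agree at all positions above $i$ and differ at $i$, and that $i$ is active. For the corresponding points $x_0$ and $\tilde x_0$, inequality~\eqref{eq:k} gives
\begin{equation}\label{eq:sep}
|D_\tau(x_0)'-D_\tau(\tilde x_0)'|\geq|\gamma|^{ik}-2C_3\sum_{j=1}^{i-1}|\gamma|^{jk}-4C_0>0.
\end{equation}

We deduce a form of Kraft's inequality: for every $x$ and every $s\in\O_\lambda$,
\begin{equation}\label{eq:kraft}
2^{-m}\sum_{b\,:\,D_\tau(x_0)=s}2^{Z}\leq1.
\end{equation}
Indeed, for fixed $b_{i+1},\dots,b_m$ put $K_i=2^{-i}\sum2^{Z_i}$. Here the sum runs over those $b_1,\dots,b_i$ for which $D_\tau(x_0)=s$, and $Z_i$ counts the active indices not exceeding $i$. Then $K_0\leq1$. If $i$ is not active, $K_i$ is the mean of the two values of $K_{i-1}$. If $i$ is active, $K_i$ is their sum, but one of them vanishes by~\eqref{eq:sep}. By induction $K_m\leq1$, which is~\eqref{eq:kraft}.

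Consequently, for every finite set $S\subset\O_\lambda$,
\begin{equation}\label{eq:spread}
P\big(D_\tau(x_0)\in S\text{ and }Z\geq\beta m/4\big)\leq\#S\cdot2^{-\beta m/4}.
\end{equation}

\medskip
{\it Step 4: contradiction.}
Put $J=mk$, $\alpha=\beta/(8k)$ and $R=\sum_{j\geq0}|A^{-j}u|$. Then $|A^{-J}\tau|\leq R$, and $\alpha,R$ do not depend on $m$. For large $m$ take the set $S$ from Proposition~\ref{p:few}. For fixed $b$ the map $x\mapsto x_0$ is a translation, so $P(D_\tau(x_0)\notin S)\leq\alpha\leq\beta/8$. Together with~\eqref{eq:many} and~\eqref{eq:spread} this yields
$$
\frac\beta4\leq\frac\beta8+e^{\beta m/8}\,2^{-\beta m/4}.
$$
The last term tends to $0$ as $m\to\infty$, which is a contradiction.
\end{proof}

\section{Answer to Question~\ref{q1}}

\begin{thm}\label{t:main}
Let $A\in\R^{n\times n}$ be expanding and diagonalizable over $\C$. A quasicrystal $\Sigma\subset\R^n$ with $A\Sigma\subset\Sigma$ exists if and only if $A$ has the following properties $\mathfrak S$:
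\begin{itemize}
\item[$(\mathfrak S1)$] The eigenvalues of $A$ are algebraic integers.
\item[$(\mathfrak S2)$] If $\lambda\in\sigma(A)$, $\gamma\al\lambda$ and $|\gamma|>1$, then $m_A(\gamma)=m_A(\lambda)$.
\end{itemize}
\end{thm}

Subsection~\ref{s:aux} draws two conclusions from Theorem~\ref{t:conj}. The two implications are proved in Subsections~\ref{s:nec} and~\ref{s:suf}.

\subsection{Auxiliary facts}\label{s:aux}

We keep the setting of Section~\ref{sec:additive}. For an irreducible factor $f$ of $q$, let $\rho(f)>1$ be the largest modulus of its roots.

\begin{lem}\label{l:class}
If $\gamma$ is a root of $f$ and $|\gamma|>1$, then every element of $\Phi_\gamma$ is flat along $W_{\rho(f)}$.
\end{lem}

\begin{proof}
Take a root $\mu$ of $f$ with $|\mu|=\rho(f)$ and a basis of $\Phi_\mu$ with values in $\O_\mu$. Its elements are flat along $W_{\rho(f)}$ by Lemma~\ref{l:flat}. By Theorem~\ref{t:conj} so are their conjugates, and these span $\Phi_\gamma$.
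\end{proof}

If $A$ is a similarity, then $W_{\rho(f)}=\R^n$ and the next lemma is trivial.

\begin{lem}\label{l:span}
Let $\lambda\in\sigma(A)$ have minimal polynomial $f$, and let $Y\subset\R^n$ be the invariant subspace belonging to $\lambda$ and $\overline\lambda$. Then the real span of $(\Sigma-\Sigma)\cap W_{\rho(f)}$ contains $Y$.
\end{lem}

\begin{proof}
Let $w\in Y$ and let $M\in\N$ be large. For each irreducible factor $g$ of $q$ with $\rho(g)>\rho(f)$, choose a root $\mu$ and a basis of $\Phi_\mu$ with values in $\O_\mu$. Let $\mathcal F$ be the union of these bases.

Let $\varphi\in\mathcal F$ belong to $g$, and let $\varphi'\in\Phi_\gamma$ be one of its conjugates. We claim that $h_{\varphi'}(jw)=O(\log M)$ for $j=1,\dots,M$. For $|\gamma|\leq1$ this is Lemma~\ref{l:small}. For $|\gamma|>1$, the map $\varphi'$ is flat along $W_{\rho(g)}\supset Y$ by Lemma~\ref{l:class}. Moreover $\ell_{\varphi'}(w)=0$, since $\gamma\neq\lambda,\overline\lambda$. So $H_{\varphi'}(jw)$ does not depend on $j$, and $h_{\varphi'}(jw)$ is bounded.

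By (A2), the tuple $(h_\varphi(jw))_{\varphi\in\mathcal F}$ takes at most $(\log M)^{O(1)}$ values. It therefore takes the same value at two indices $j_1<j_2$, where $j_2-j_1\to\infty$ as $M\to\infty$. Put $z=p(j_2w)-p(j_1w)\in\Sigma-\Sigma$. All maps in $\mathcal F$ and all their conjugates vanish at $z$. If $\gamma\in\sigma(A)$ and $|\gamma|>\rho(f)$, these conjugates span $\Phi_\gamma$, which contains the restrictions of the elements of $L_\gamma$. Hence $z\in W_{\rho(f)}$. Finally, $z/(j_2-j_1)\to w$.
\end{proof}

\subsection{Necessary condition}\label{s:nec}

\begin{prop}
If an expanding diagonalizable matrix $A$ is a self-similarity of a quasicrystal $\Sigma$, then $A$ has properties $\mathfrak S$.
\end{prop}

\begin{proof}
Property $\mathfrak S1$ was shown in Section~\ref{sec:additive}. Let $\lambda\in\sigma(A)$ have minimal polynomial $f$, and let $\gamma\al\lambda$ with $|\gamma|>1$. Let $G$ be the group generated by $(\Sigma-\Sigma)\cap W_{\rho(f)}$. It satisfies $AG\subset G$.

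Take $\varphi\in\Phi_\gamma$ and $x,y\in\Sigma$ with $x-y\in W_{\rho(f)}$. By~\eqref{eq:H} and Lemma~\ref{l:class},
$$
\varphi(x-y)=H_\varphi(x)-H_\varphi(y)=\ell_\varphi(x-y).
$$
By Lemma~\ref{l:Phi}(i), every element of $\Phi_\gamma(G)$ is thus the restriction of an element of $L_\gamma$. On the other hand, an element of $L_\lambda$ is determined by its values on $Y$. By Lemma~\ref{l:span}, restriction embeds $L_\lambda$ into $\Phi_\lambda(G)$. With Lemma~\ref{l:Phi}(ii) we obtain
$$
m_A(\gamma)\geq\dim\Phi_\gamma(G)=\dim\Phi_\lambda(G)\geq m_A(\lambda).
$$
In particular $\gamma\in\sigma(A)$. Exchanging the roles of $\lambda$ and $\gamma$ gives equality.
\end{proof}

\subsection{Sufficient condition}\label{s:suf}

This direction is essentially contained in~\cite{MMP}.

\begin{prop}\label{p:suf}
An expanding diagonalizable matrix $A$ with properties $\mathfrak S$ is a self-similarity of a quasicrystal which, in suitable coordinates, is a product of cut-and-project sets and lattices.
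\end{prop}

\begin{proof}
Let $f$ be the minimal polynomial of an eigenvalue of $A$, let $N$ be its degree and $C_f$ its companion matrix. Write $\R^N=V_\parallel\oplus V_\perp$, where $V_\parallel$ belongs to the roots of modulus greater than $1$ and $V_\perp$ to the others. Let $A_f$ be the restriction of $C_f$ to $V_\parallel$. By $\mathfrak S$, the matrix $A$ is similar over $\R$ to a direct sum of maps $A_f$. Products and non-singular linear images of quasicrystals are quasicrystals, so it suffices to treat $A_f$.

If $V_\perp=\{0\}$, take $\Sigma=\Z^N$. Otherwise $\Z^N$ and the projections $\pi_\parallel,\pi_\perp$ form a generic cut-and-project scheme~\cite[Section~9]{MMP}. Choose a Euclidean norm on $V_\perp$ which $C_f$ does not increase, and a closed ball $\Omega$ about the origin whose boundary avoids the countable set $\pi_\perp(\Z^N)$. The set
$$
\Sigma=\{\pi_\parallel(z):z\in\Z^N,\ \pi_\perp(z)\in\Omega\}
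$$
satisfies $A_f\Sigma\subset\Sigma$. It is a regular model set with no projected lattice point on the boundary of its window. Such sets are repetitive, have uniform patch frequencies and are pure point diffractive~\cite{Schlottmann,Aperiodic1}.
\end{proof}

\subsection{Consequences of Theorem~\ref{t:main}}

Taking for $A$ a scaling, or a multiplication in the complex plane, we obtain the following.

\begin{coro}\label{c:scal}
\begin{itemize}
\item[(i)] A number $\eta>1$ satisfies $\eta\Sigma\subset\Sigma$ for some quasicrystal $\Sigma\subset\R^n$ if and only if it is a Pisot or a Salem number.
\item[(ii)] A non-real number $\lambda$ with $|\lambda|>1$ satisfies $\lambda\Sigma\subset\Sigma$ for some quasicrystal $\Sigma\subset\C$ if and only if it is an algebraic integer whose conjugates other than $\lambda,\overline\lambda$ lie in the closed unit disc.
\end{itemize}
\end{coro}

The proof also gives information about the set itself.

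\begin{coro}\label{c:Meyer}
Let an expanding diagonalizable matrix $A$ be a self-similarity of a quasicrystal $\Sigma$. Suppose that every eigenvalue of $A$ has a conjugate of modulus $\varrho(A)$ and no conjugate of modulus $1$. Then $\Sigma$ is a Meyer set. In particular, this holds if $\eta\Sigma\subset\Sigma$ for some $\eta>1$ which is not a Salem number.
\end{coro}

\begin{proof}
We have $W_{\rho(f)}=\R^n$ for every irreducible factor $f$ of $q$. Let $\varphi\in\Phi_\gamma$. If $|\gamma|>1$, then $\varphi=\ell_\varphi$ on $\Sigma-\Sigma$ by Lemma~\ref{l:class}. If $|\gamma|<1$, then $\varphi$ is bounded on $\Sigma$ by Lemma~\ref{l:small}. By Lemma~\ref{l:Phi}(i), every additive map $\Gamma\to\C$ is therefore bounded on $\big((\Sigma-\Sigma)-(\Sigma-\Sigma)\big)\cap B_1$. Applying this to the coordinates in a basis of $\Gamma$, we see that this set is finite. Hence $\Sigma-\Sigma$ is uniformly discrete. In the last statement $\eta$ is a Pisot number by Corollary~\ref{c:scal}, so the assumptions hold.
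\end{proof}

An expanding affine map has a fixed point, and translates of quasicrystals are quasicrystals. All these statements therefore apply also to inclusions $A\Sigma+t\subset\Sigma$.

\section{Comments}

Let us compare Theorem~\ref{t:main} with earlier results. For expanding $A$, the condition of Mas\'akov\'a, Maz\'a\v c and Pelantov\'a~\cite[Section~13]{MMP} consists of $\mathfrak S$ and one more requirement: each eigenvalue has a conjugate in the closed unit disc. This requirement comes from the aperiodicity of their schemes, and it excludes exactly the lattice factors in Proposition~\ref{p:suf}. Apart from these factors, quasicrystals have no expanding diagonalizable self-similarities beyond those of cut-and-project sets.

Corollary~\ref{c:scal} has the conclusion of Meyer's theorem~\cite{Meyer}, with the assumption on $\Sigma-\Sigma$ replaced by Definition~\ref{de:qc}. For substitution sets, Lee and Solomyak~\cite{LS08} need only a relatively dense set of Bragg peaks, and they also exclude conjugates of modulus $1$. In our setting such conjugates do occur, by Proposition~\ref{p:suf}.

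Pure point diffraction cannot be omitted. Every Perron number is the scaling factor of the vertex set of a primitive self-similar tiling of the line~\cite{SolSurvey}, and such a set has all the other properties in Definition~\ref{de:qc}. Some homogeneity is needed as well. The set
$$
\Sigma=\{0,1,2,\dots\}\cup\{-\sqrt2,-2\sqrt2,\dots\}
$$
is a Delone set of finite type with $-\sqrt2\,\Sigma\subset\Sigma$. Its autocorrelation along the intervals $[-R,R]$ is $\frac12(\delta_\Z+2^{-1/2}\delta_{\sqrt2\Z})$, so its diffraction is pure point, but $\mathfrak S2$ fails.

We have not treated matrices which are non-diagonalizable or non-expanding. We also leave open whether a quasicrystal with a Salem scaling factor has to be a Meyer set.

\end{document}
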